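\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\VC}{\textsc{vertex cover}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\OPT}{OPT}

\title{Optimal Boundaried Kernelization for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antipov and Kratsch gave a kernelization with $\Oh(k^{2^{d-1}})$ vertices for \VC{} parameterized by the size $k$ of a modulator to treedepth $d$. They asked whether the exponent can be lowered to $2^{d-2}+1$, which is the known lower bound. We show that it can, even when edges are counted as well as vertices. For modulators to bridge-depth $c$ we obtain $\Oh(k^{2^c})$ vertices and edges. The case $c=1$ improves the cubic kernel of Jansen and Bodlaender for the feedback vertex set parameter to a quadratic one. All our algorithms are boundaried kernelizations, and we prove unconditionally that in this model their sizes are optimal up to a constant factor.
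\end{abstract}

\section{Introduction}
We determine how far \VC{} can be shrunk by preprocessing when the input is close to a graph of bounded treedepth or bounded bridge-depth. We work in the model of \emph{boundaried kernelization} of Antipov and Kratsch~\cite{AK}. Here the algorithm sees only a part of the instance, attached to the rest along a boundary $B$, and its output must be correct whatever the rest is. An empty boundary gives a regular kernelization.

Suppose that the input graph $G$ comes with a \emph{modulator} to a class $\cC$, i.e., a set $X$ of $k$ vertices with $G-X\in\cC$. The known obstacles to small kernels are \emph{blocking sets}, which are vertex sets that meet every maximum independent set. Hols, Kratsch, and Pieterse~\cite{HKP} proved the following. If $\cC$ is closed under disjoint union and one of its graphs has a minimal blocking set of size $b$, then there is no kernel with $\Oh(k^{b-\varepsilon})$ bits unless $\mathsf{NP\subseteq coNP/poly}$. The largest such $b$ is $2^{d-2}+1$ for treedepth $d\geq2$, and it is $2$ for forests. To our knowledge, the best upper bounds so far were $\Oh(k^{2^{d-1}})$ vertices~\cite{AK} and $\Oh(k^3)$ vertices~\cite{JB}, respectively. Antipov and Kratsch asked whether the first gap can be closed.

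\paragraph{Our work.}
We answer their question. Since our bound also holds for the number of edges, it matches the lower bound in the measure for which that bound is proved, namely encoding length.

\begin{theorem}\label{thm:td}
For every constant $d\geq2$, \VC$[\text{mod to }\td\leq d]$ admits a boundaried kernelization with $\Oh((|B|+k)^{2^{d-2}+1})$ vertices and edges, and hence a kernelization with $\Oh(k^{2^{d-2}+1})$ vertices and edges.
\end{theorem}

Bridge-depth generalizes both treedepth and forests. Assuming $\mathsf{NP\not\subseteq coNP/poly}$, a minor-closed class yields a polynomial kernel exactly when its bridge-depth is bounded~\cite{BJS}. We find the optimal exponent on every level of this hierarchy too.

\begin{theorem}\label{thm:bd}
For every constant $c\geq1$, \VC$[\text{mod to }\bd\leq c]$ admits a boundaried kernelization with $\Oh((|B|+k)^{2^c})$ vertices and edges. In particular, \VC$[\text{fvs}]$ admits a kernelization with $\Oh(k^2)$ vertices and edges.
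\end{theorem}

The next result shows, without any complexity assumption, that both boundaried kernelizations are optimal up to a constant factor. We make no optimality claim for the number of vertices alone.

\begin{theorem}\label{thm:lb}
Let $\cC$ be closed under disjoint union and contain a graph with a minimal blocking set of size $b\geq2$. In the worst case, and already for $|B|=k$, the output of any boundaried kernelization for \VC$[\text{mod to }\cC]$ has $\Omega(k^b\log k)$ bits and $\Omega(k^b)$ vertices and edges in total.
\end{theorem}

Our method is to count edges. We call an edge between $X$ and $G-X$ \emph{relevant} if deleting it might change the optimum, and we compute $\Oh(k^b)$ edges that include all relevant ones. The straightforward count charges each edge to $b$ modulator vertices, with up to $k$ edges per charge, and so loses a factor of $k$. To avoid this, we fix the part of the charged set that locates the edge and apply a matching argument only to the other part.

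\paragraph{Related work.}
The first polynomial kernel for treedepth modulators is due to Bougeret and Sau~\cite{BS}. Hols et al.~\cite{HKP} reduce the number of components of $G-X$ to $\Oh(k^b)$, but this does not bound their size. Kernels with $\Oh(k^5)$ and $\Oh(k^{12})$ vertices were given for modulators to maximum degree two~\cite{MRS} and to pseudoforests~\cite{FS}. Both classes have bridge-depth two, so Theorem~\ref{thm:bd} gives $\Oh(k^4)$ for them. More recent work obtains a randomized boundaried kernelization for modulators to bipartite graphs~\cite{AK2} and extends the blocking set lower bound to minor deletion problems~\cite{GGH}.

We use several known ideas. Processing components in groups of $k$, with their roots added to the modulator, is due to Antipov and Kratsch~\cite{AK}. Lemma~\ref{lem:ext} and the lower bound gadget come from Hols et al.~\cite{HKP}, and Lemma~\ref{lem:witness} strengthens their bound on blocking sets. Our matching arguments are forms of crown reduction~\cite{AFLS} and of the expansion lemma~\cite{Tho}. The last step of each kernelization is protrusion replacement~\cite{meta,FLMS}. Lower bounds by counting equivalence classes appear in~\cite{JW,AK}.

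\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:rel} reduces kernelization to finding relevant edges. Section~\ref{sec:ub} treats forests and bridge-depth. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:td} proves Theorem~\ref{thm:td}. Open questions are in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Boundaried kernelization.}
A boundaried graph $G_B$ is a graph $G$ with a set $B\subseteq V(G)$. The graph $G_B\oplus H_B$ arises from the disjoint union by identifying the two copies of $B$. Let $\OPT$ denote the vertex cover number. We call $G_B$ and $G'_B$ \emph{gluing equivalent} with offset $\Delta$ if $\OPT(G_B\oplus H_B)=\OPT(G'_B\oplus H_B)+\Delta$ for all $H_B$. A \emph{boundaried kernelization} for \VC$[\text{mod to }\cC]$ receives $G_B$ and a modulator of size $k$. In polynomial time it outputs a gluing equivalent $G'_B$, the offset, and a modulator of $G'$, where the size of $G'$ is bounded in terms of $|B|+k$. This implies a regular kernelization~\cite[Lemma~4]{AK}.

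\paragraph{Blocking sets.}
We write \emph{mis} for maximum independent set and $\alpha(H)$ for its size. The \emph{loss} of a set $S$ in $H$ is $\ell_H(S)=\alpha(H)-\alpha(H-S)$, where elements outside $H$ are ignored. Loss is monotone in $S$ and additive over components. The set $S$ \emph{blocks} $H$ if $\ell_H(S)>0$, and $v$ is \emph{forced} if $\{v\}$ blocks $H$.

Given a set $Y$, a mis that meets $Y$ exactly in $y$ is \emph{private} to $y$. If such a mis exists, then every blocking subset of $Y$ contains $y$. A minimal blocking set lies in one component, has loss one, and each of its vertices has a private mis.

\begin{lemma}\label{lem:ext}
If neither $U$ nor $Y$ blocks $K$, and $Y$ is a minimal blocking set of $K-U$, then $K$ has a minimal blocking set $Y\cup U'$ with $\emptyset\neq U'\subseteq U$.
\end{lemma}
\begin{proof}
Every mis of $K-U$ is a mis of $K$. So $Y\cup U$ blocks $K$, and each $y\in Y$ has a private mis. Any minimal blocking subset of $Y\cup U$ thus contains $Y$, and it does so properly.
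\end{proof}

\paragraph{Treedepth and bridge-depth.}
An \emph{elimination forest} of $H$ is a rooted forest on $V(H)$ in which every edge of $H$ joins an ancestor to a descendant. The treedepth $\td(H)$ is the least possible height, counted in vertices. The largest minimal blocking set in a graph of treedepth at most $d$ has size $b_d$, where $b_1=1$ and $b_d=2^{d-2}+1$ for $d\geq2$~\cite{HKP}.

The bridge-depth $\bd$ of the empty graph is $0$, and that of a disconnected graph is the maximum over its components. For connected $H$ it is $1+\min_T\bd(H-V(T))$, where $T$ ranges over the trees in $H$ all of whose edges are bridges of $H$. We use the following facts from~\cite{BJS}. Bridge-depth is minor-monotone and at least the treewidth. The graphs with $\bd\leq1$ are the forests, and $\bd\leq c$ can be tested in linear time. The largest minimal blocking set in a graph with $\bd\leq c$ has size $2^c$.

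Throughout, $c$ and $d$ are constants. All independence numbers that our algorithms need belong to graphs of bounded treewidth and can be computed in polynomial time.

\section{Relevant edges}\label{sec:rel}
Let $X\subseteq V(G)$, $F=G-X$, and $k=|X|\geq1$. For $Z\subseteq X$, let $N(Z)$ be the set of neighbors of $Z$ in $F$. For an induced subgraph $H$ of $F$ put $f_H(Z)=\ell_H(N(Z))$, and say that $Z$ blocks $H$ if $f_H(Z)>0$. Every set $Y\subseteq N(Z)$ is \emph{covered} by some $T\subseteq Z$ with $|T|\leq|Y|$, meaning that $Y\subseteq N(T)$. Edges inside $X$ are ignored in the following definition.

\begin{definition}
A set $Z\subseteq X$ is \emph{viable} if $f_F(Z)-f_F(Z')\leq|Z\setminus Z'|$ for all $Z'\subseteq Z$. An edge $xv$ with $x\in X$ and $v\in V(F)$ is \emph{essential at $Z$} if deleting it decreases $f_F(Z)$. It is \emph{relevant} if it is essential at some viable set.
\end{definition}

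Equivalently, $Z$ is viable if $Z$ together with a mis of $F-N(Z)$ is a mis of the graph on $Z\cup V(F)$. Call $T\subseteq X$ \emph{light} if $f_F(T)\leq k$. Subsets of viable sets are light, and a light set blocks at most $k$ components of $F$.

The edge $xv$ is essential at $Z$ exactly if $x$ is the only neighbor of $v$ in $Z$ and $v$ is forced in $F-S$, where $S=N(Z)\setminus\{v\}$. In that case $J\setminus\{v\}$ is a mis of $F-N(Z)$ for every mis $J$ of $F-S$.

\begin{redrule}\label{rr}
Assume $B\subseteq X$. If an edge $xv$ between $X$ and $F$ is not relevant, delete it.
\end{redrule}
\begin{proof}[Proof of gluing safeness]
Let $G^*=G_B\oplus H_B$, and suppose that $G^*-xv$ has an independent set $I$ with $|I|>\alpha(G^*)$. Then $x,v\in I$, and $I\setminus\{v\}$ is a mis of $G^*$. All neighbors of $F$ lie in $X$. Hence $Z=I\cap X$ is viable, and $I\cap V(F)\setminus\{v\}$ is a mis of $F-N(Z)$. So $xv$ is essential at $Z$, a contradiction.
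\end{proof}

Define $\varphi_F(Z)=\max_{Z'\subseteq Z}(|Z'|-f_F(Z'))$. If $G^*$ contains $F$ as an induced subgraph with the same neighbors in $X$ and no other neighbors, then
\begin{equation}\label{eq:phi}
\alpha(G^*)=\alpha(F)+\max_I\bigl(|I\setminus X|+\varphi_F(I\cap X)\bigr),
\end{equation}
where $I$ ranges over the independent sets of $G^*-V(F)$.

\begin{lemma}\label{lem:kernel}
Let $\cC$ be closed under induced subgraphs and of bounded treewidth, and let $b\geq2$. Suppose that, whenever $F\in\cC$, one can compute in polynomial time $\Oh(k^b)$ edges that include all relevant edges. Then \VC$[\text{mod to }\cC]$ has a boundaried kernelization with $\Oh((|B|+k)^b)$ vertices and edges.
\end{lemma}
\begin{proof}
Add $B$ to $X$, and let $k$ denote the new size of $X$. As long as some edge between $X$ and $F$ lies outside the computed set, delete one such edge by Reduction Rule~\ref{rr} and recompute. Afterwards there are $\Oh(k^b)$ edges between $X$ and $F$.

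Take a rooted binary tree decomposition of $F$ of constant width. Mark one bag for each vertex with a neighbor in $X$, and close the marked bags under lowest common ancestors. Their union $P$ has $\Oh(k^b)$ vertices and spans $\Oh(k^b)$ edges. The graph $F-P$ splits into $\Oh(k^b)$ pairwise nonadjacent parts $A$, each with a neighborhood $Q\subseteq P$ of constant size.

Consider $\varphi_A$, with $Q$ in the role of $X$. Its values lie between $0$ and $|Q|$, so only finitely many such functions occur. Exhaustive search therefore finds, in constant time, a graph $A'$ of constant size attached to $Q$ with $\varphi_{A'}=\varphi_A$. By~\eqref{eq:phi}, replacing $A$ by $A'$ is gluing safe with a computable offset. The resulting graph has $\Oh(k^b)$ vertices and edges, and its whole vertex set is a modulator.
\end{proof}

We need two matching lemmas.

\begin{lemma}\label{lem:crown}
Let $\Phi$ be bipartite, let $W\subseteq V(\Phi)$, and let $I$ be a mis of $\Phi-W$. Add a set $Q$ of new vertices with arbitrary edges to $I$. In polynomial time one can find $I_0\subseteq I$ and $W_1\subseteq W$ such that, with $O_0=N(I_0)\setminus W$:
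\begin{enumerate}
\item[(i)] $|W\setminus W_1|\leq2\ell_\Phi(W)+|Q|$;
\item[(ii)] $O_0\cup W_1$ has a matching into $I_0$;
\item[(iii)] every vertex of $I_0$ is missed by some matching of $O_0$ into $I_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\ell_\Phi(W)$. By K\H{o}nig's theorem, the vertex cover $V(\Phi)\setminus I$ has $\lambda$ more vertices than a maximum matching of $\Phi$ has edges. So at most $\lambda$ of these edges lie inside the cover, and the others match all but at most $2\lambda$ of its vertices into $I$.

Let $O=Q\cup(V(\Phi)\setminus(I\cup W))$. Take a maximum matching between $O$ and $I$, and augment it to a maximum matching $M$ between $O\cup W$ and $I$. Then $M$ misses at most $2\lambda+|Q|$ vertices of $O\cup W$. Its restriction $M_O$ to $O$ is still a maximum matching between $O$ and $I$.

Let $W_1$ consist of the matched vertices of $W$. Let $I_0$ consist of the vertices of $I$ reachable from their partners by $M_O$-alternating paths through $O$. Since $M_O$ is maximum, it matches $O_0$ into $I_0$. This gives (ii), and switching along an alternating path gives (iii).
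\end{proof}

\begin{lemma}\label{lem:units}
Fix $T\subseteq X$ and a constant $s$. Suppose we are given objects called \emph{units}, each with a family of \emph{triggers}, which are nonempty subsets of $X$ of size at most $s$. Assume the following \emph{gain condition}. If $T\subseteq Z\subseteq X$, if each of $m$ units has a trigger inside $Z$, and if $Z'\subseteq Z$ is disjoint from all their triggers inside $Z$, then $f_F(Z)-f_F(Z')\geq m$.

Then one can compute in polynomial time $\Oh(k^s)$ \emph{surviving} units such that no other unit has a trigger inside a viable set $Z\supseteq T$.
\end{lemma}
\begin{proof}
Join each unit to $s+1$ copies of each of its triggers, and take a maximum matching. Discard the unmatched units and all units reachable from them by alternating paths. The other units are matched, so there are $\Oh(k^s)$ of them. Every copy of a trigger of a discarded unit is matched to a discarded unit.

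Suppose that a viable $Z\supseteq T$ contains exactly $h\geq1$ triggers of discarded units. Remove their at most $sh$ vertices to obtain $Z'$. The gain condition for the $(s+1)h$ partners of their copies contradicts viability.
\end{proof}

\section{Upper bounds}\label{sec:ub}
\subsection{Vertex Cover[fvs]}
\begin{lemma}\label{lem:forest}
If $F$ is bipartite, one can compute in polynomial time at most $3k$ edges at each $x\in X$ that include all relevant edges at $x$.
\end{lemma}
\begin{proof}
We may assume that $\{x\}$ is light. Apply Lemma~\ref{lem:crown} with $\Phi=F$, $W=N(x)$, and $Q=X\setminus\{x\}$. Output the at most $3k$ edges from $x$ to $W\setminus W_1$.

Suppose that $xv$ with $v\in W_1$ is essential at a viable set $Z$. Let $J$ be a mis of $F-(N(Z)\setminus\{v\})$. Starting from $Z\cup J\setminus\{v\}$, remove the vertices of $O_0$ and add $I_0$. No edge of the resulting set has an end in $F$. The matching partner of each removed vertex is newly added, and so is the partner of $v$. The set has therefore grown, which contradicts viability.
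\end{proof}

With Lemma~\ref{lem:kernel}, this proves Theorem~\ref{thm:bd} for $c=1$.

\subsection{Vertex Cover[mod to constant bd]}
Let $\cB_0$ be the class of edgeless graphs. For $c\geq1$, let $\cB_c$ be the class of graphs with $\bd\leq c$. Put $b=2^c$. Given a family $\cA$ of subsets of $X$ of size at most $b$, call $Z$ \emph{$\cA$-admissible} if all its subsets of size at most $b$ belong to $\cA$. Part (a) of the next lemma drives the induction, and part (b) is our goal.

\begin{lemma}\label{lem:bd}
Let $F\in\cB_c$. In polynomial time one can compute:
\begin{enumerate}
\item[(a)] given $\cA$, at most $a_c\sum_{T\in\cA}f_F(T)$ edges that include all edges essential at $\cA$-admissible sets, where $a_c$ depends only on $c$;
\item[(b)] if $c\geq1$, $\Oh(k^b)$ edges that include all relevant edges.
\end{enumerate}
\end{lemma}

For $c=0$, output all edges at the vertices $x$ with $\{x\}\in\cA$. Now let $c\geq1$, put $b'=2^{c-1}$, and assume (a) for $c-1$. We first note that every $D\in\cB_{c-1}$ satisfies
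\begin{equation}\label{eq:sum}
f_D(Z)\leq a_{c-1}\sum_{T\subseteq Z,\ |T|\leq b'}f_D(T).
\end{equation}
Indeed, delete edges that are not essential at $Z$, one at a time. This preserves the left side and does not increase the right side. At the end, at least $f_D(Z)$ edges remain and all of them are essential at $Z$, so (a) applies.

We prove (a) and (b) together. In case (b), let $\cA$ consist of the light sets of size at most $b$. Call $Z$ \emph{good} if it is $\cA$-admissible in case (a), or viable in case (b). For $T\in\cA$ with $|T|\leq b'$, define
\[
\beta(T)=\sum_{|T'|\leq b',\ T\cup T'\in\cA}f_F(T\cup T')\quad\text{in case (a)},\qquad \beta(T)=k^{b'}\quad\text{in case (b)}.
\]
In both cases $f_F(T)\leq\beta(T)$. It suffices to find a set that includes all edges essential at good sets and has size
\begin{equation}\label{eq:budget}
\Oh\Bigl(\sum_{T\in\cA,\ |T|\leq b'}\beta(T)+\sum_{T\in\cA,\ |T|<b}f_F(T)\Bigr).
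\end{equation}

\paragraph{Roots and children.}
In each component of $F$ choose a maximal tree of bridges whose removal leaves bridge-depth at most $c-1$. Let $R$ be the set of their vertices, called \emph{roots}. Each component $D$ of $F-R$, called a \emph{child}, lies in $\cB_{c-1}$ and is adjacent to exactly one root $r(D)$. Let $U_D$ be the set of neighbors of $r(D)$ in $D$.

We may assume that no root has a neighbor in $X$. To achieve this, attach a path $r,u,w$ to each root $r$, move the edges between $X$ and $r$ to $w$, and make $u$ a root with child $\{w\}$. This changes neither $f_F$ nor which edges are essential.

The \emph{gap} of $D$ under $Z$ is $g_D(Z)=\ell_{D-N(Z)}(U_D)$. It satisfies $g_D(Z)\geq g_D(\emptyset)-f_D(Z)$. Let $L(Z)$ be the forest induced by the roots all of whose children have gap zero. A root with a child of positive gap can be dropped from an independent set at no cost. Hence
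\begin{equation}\label{eq:live}
f_F(Z)=\sum_Df_D(Z)+\alpha(L(\emptyset))-\alpha(L(Z)).
\end{equation}
Moreover, if some mis of $F-N(Z)$ contains $r(D)$, then $g_D(Z)\leq1$.

Let $T\subseteq X$. For each root that lies in $L(T)$ but not in $L(\emptyset)$, fix one child with $g_D(\emptyset)\geq1$. This child is blocked by $T$, and we call it \emph{compensated} for $T$ if $f_D(T)=1$. A compensated child satisfies
\begin{equation}\label{eq:comp}
g_D(\emptyset)=1\quad\text{and}\quad\alpha(D-U_D-N(T))=\alpha(D)-1.
\end{equation}
The number of fixed children is at least $\alpha(L(T))-\alpha(L(\emptyset))$. So~\eqref{eq:live} gives
\begin{equation}\label{eq:uncomp}
\sum_{D\text{ not compensated for }T}f_D(T)\leq2f_F(T).
\end{equation}
Call $D$ \emph{raised} by $T$ if $f_D(T)=0$, $g_D(\emptyset)\leq1$, and $g_D(T)>g_D(\emptyset)$.

\begin{lemma}\label{lem:exc}
For $T\in\cA$ with $|T|\leq b'$, one can compute $\Oh(\beta(T))$ \emph{exceptional} children with the following property. Let $Z\supseteq T$ be good, let $J$ be a mis of $F-N(Z)$, and let $D$ be a child that is not exceptional. If $D$ is compensated for $T$, then $r(D)\in J$. If $D$ is raised by $T$, then $r(D)\notin J$.
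\end{lemma}
\begin{proof}
We build a forest $\Phi$ from $F[R]$. For each child $D$ let $n_D=\min\{2,g_D(\emptyset)\}$ and $n'_D=\min\{2,g_D(T)\}$, and attach $n'_D$ \emph{leaves of $D$} to $r(D)$. If $n_D>n'_D$, attach $n_D-n'_D$ further pendant vertices to $r(D)$. If $n'_D>n_D$, attach a pendant vertex to each of $n'_D-n_D$ leaves of $D$. Let $W$ be the set of the pendant vertices added in these two cases. Then
\[
\alpha(\Phi)=\alpha(L(\emptyset))+\sum_D\max\{n_D,n'_D\},\qquad\alpha(\Phi-W)=\alpha(L(T))+\sum_Dn'_D.
\]
Since $n_D-n'_D\leq f_D(T)$, equation~\eqref{eq:live} gives $\ell_\Phi(W)\leq f_F(T)$. Let $I$ consist of the leaves of all children and a mis of $L(T)$. This is a mis of $\Phi-W$.

Each $w\in I$ has a \emph{region} $C_w$. For a leaf of $D$ it is $D-N(T)$. For a root it is the graph induced by the root and its children, minus $N(T)$; the root is forced in this graph. Distinct regions are disjoint and nonadjacent. Every neighbor of $C_w$ in $F-N(T)$ is a root adjacent to $w$ in $\Phi$. A \emph{trigger} of $w$ is a set $T'\subseteq X$ of size at most $b'$ that blocks $C_w$. Minimal blocking sets of regions have size at most $b'$, so a subset of $X$ blocks $C_w$ exactly if it contains a trigger of $w$.

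Form $Q$ from copies of the sets $T'\subseteq X$ of size at most $b'$, each adjacent to the vertices that it triggers. In case (a), take $2f_F(T\cup T')$ copies if $T\cup T'\in\cA$, and none otherwise. In case (b), take two copies. Apply Lemma~\ref{lem:crown}, and call a child exceptional if one of its vertices in $W$ is not in $W_1$. There are $\Oh(\beta(T))$ such children.

Next we prove an exchange inequality. Let $Z\supseteq T$, let $J$ be a mis of $F-N(Z)$, and let $Z'\subseteq Z$ contain no trigger of a vertex in $I_0$. Call $w\in I_0$ \emph{charged} if it is a root outside $J$, or a leaf whose root is in $J$. Given any matching of $O_0$ into $I_0$, we claim that
\begin{equation}\label{eq:exch}
2\bigl(f_F(Z)-f_F(Z')\bigr)\geq\bigl|\{w\in I_0:\ w\text{ is charged or triggered in }Z,\text{ and not matched to a root in }J\}\bigr|.
\end{equation}
To see this, remove the roots in $O_0$ from $J$. For each region $C$ of $I_0$, replace $J\cap C$ by a mis of $C-N(Z')$. The result is independent in $F-N(Z')$, and the replacement in $C$ gains $\alpha(C)-|J\cap C|$ vertices. A region belongs to at most two vertices of $I_0$. If one of them is charged, then all are, and the gain is at least their number. If they have a trigger inside $Z$, the gain is at least one. Each removed root is matched to a charged vertex, which pays for its removal. This proves~\eqref{eq:exch}.

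Now suppose that the lemma fails for $Z$, $J$, and $D$. Then $D$ has a vertex in $W_1$. In the matching of Lemma~\ref{lem:crown}(ii), its partner $w_0$ is $r(D)$ if $D$ is compensated, and a leaf of $D$ if $D$ is raised. In both cases $w_0$ is charged.

In case (b), let $Z$ contain $h$ triggers of vertices in $I_0$, and obtain $Z'$ by removing one vertex from each. The right side of~\eqref{eq:exch} counts $w_0$ and the partners of the $2h$ copies. So $f_F(Z)-f_F(Z')>h$, contradicting viability.

In case (a), we show that $Z$ contains no trigger $T'$ of any $w\in I_0$. Otherwise apply~\eqref{eq:exch} to the sets $T\cup T'$ and $T$, with a matching that misses $w$. Counting $w$ and the partners of the copies of $T'$ gives $2f_F(T\cup T')\geq2f_F(T\cup T')+1$, which is absurd. We may thus take $Z'=Z$ in~\eqref{eq:exch}, and $w_0$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bd}]
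For $T\in\cA$ with $|T|\leq b'$, let $\Sel(T)$ consist of the exceptional children that are compensated or raised, and of all children that are blocked by $T$ but not compensated. For other $T$, let $\Sel(T)$ be empty. By~\eqref{eq:uncomp} and Lemma~\ref{lem:exc},
\begin{equation}\label{eq:sel}
\sum_{D\in\Sel(T)}(1+f_D(T))=\Oh(\beta(T)).
\end{equation}
Let $xv$ be essential at a good set $Z$, let $D$ be the child containing $v$, and put $r=r(D)$. Let $J$ be a mis of $F-(N(Z)\setminus\{v\})$. Lemma~\ref{lem:exc} applies to $J\setminus\{v\}$. For each child we run the algorithm of (a) for $c-1$ twice, once for each of the following cases.

\emph{Case $r\notin J$.} Then $xv$ is essential at $Z$ for the graph $D$. Use the family of all $T$ of size at most $b'$ with $f_D(T)=0$ or $D\in\Sel(T)$. The set $Z$ is admissible for it by Lemma~\ref{lem:exc}. By~\eqref{eq:sel}, the total output over all children is within~\eqref{eq:budget}.

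\emph{Case $r\in J$.} If $g_D(\emptyset)=1$, let $U^0\subseteq U_D$ be a minimal blocking set of $D$. Otherwise let $U^0=\emptyset$. Consider $D'=D-U^0$ with modulator $X\cup\{r\}$, and write $f'$ for $f_{D'}$ in this instance. The edge $xv$ is essential at $Z\cup\{r\}$ here. Use the family of all sets of size at most $b'$ on which $f'$ vanishes, together with:
\begin{enumerate}
\item the sets $T\subseteq X$ with $D\in\Sel(T)$;
\item the sets $T\cup\{r\}$ with $|T|<b'$, $D\in\Sel(T)$, and $f'(T\cup\{r\})=1$;
\item the sets $T\cup\{r\}$ with $|T|<b'$ and $1\leq f'(T\cup\{r\})\leq2a_{c-1}\sum_{T_1}f_D(T_1)$, where the sum is over all $T_1$ with $|T_1|\leq b'$ and $T\cup T_1\in\cA$.
\end{enumerate}
We check that $Z\cup\{r\}$ is admissible. Let $T\subseteq Z$ with $|T|\leq b'$ and $f'(T)\geq1$. By~\eqref{eq:comp}, $D$ is not compensated for $T$. So $D\in\Sel(T)$ if $T$ blocks $D$. Otherwise $U^0\neq\emptyset$ and $D$ is raised by $T$. Then $D$ is exceptional because $r\in J$.

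Now let $T\subseteq Z$ with $|T|<b'$ and $\mu=f'(T\cup\{r\})\geq1$. Since $g_D(Z)\leq1$, we have
\[
\mu\leq\alpha(D)-\alpha(D-U_D-N(Z))\leq f_D(Z)+1.
\]
If $f_D(Z)\geq1$, then~\eqref{eq:sum} shows that item 3 applies. If $f_D(Z)=0$, then $\mu=1$, $\alpha(D')=\alpha(D)$, and $g_D(\emptyset)\leq1$. Hence $g_D(\emptyset)=0$ and $D$ is raised by $T$. It is exceptional, so item 2 applies.

It remains to bound the output. We have $f'(T)\leq f_D(T)+|U^0|\leq f_D(T)+b'$, so~\eqref{eq:sel} covers items 1 and 2. In item 3, $f'(T\cup\{r\})\geq1$ and~\eqref{eq:comp} show that $D$ is not compensated for any $T\cup T_1$. For fixed $T$ and $T_1$, inequality~\eqref{eq:uncomp} thus bounds the sum of $f_D(T_1)$ over these children by $2f_F(T\cup T_1)$. As $|T\cup T_1|<b$, the total is within~\eqref{eq:budget}.
\end{proof}

Lemmas~\ref{lem:kernel} and~\ref{lem:bd}(b) prove Theorem~\ref{thm:bd}.

\section{Lower bounds}\label{sec:lb}
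In this section $X=B$, and $B$ is independent. For $Z\subseteq B$, let $H^Z_B$ consist of $B$ and one pendant vertex at each vertex of $B\setminus Z$. Equation~\eqref{eq:phi} gives
\[
\varphi_F(Z)=\OPT(G_B\oplus H^\emptyset_B)-\OPT(G_B\oplus H^Z_B).
\]
So gluing equivalent graphs have the same function $\varphi_F$. A boundaried kernelization must therefore produce different outputs for inputs with different functions.

\subsection{Classes with a given blocking set size}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $H\in\cC$ have a minimal blocking set $\{y_1,\dots,y_b\}$. Choose disjoint sets $B_1,\dots,B_b\subseteq B$ of size $n=\lfloor k/b\rfloor$. A \emph{box} consists of two vertices from each $B_i$, and a \emph{transversal} consists of one. A \emph{packing} is a set of boxes no two of which contain a common transversal.

There are at least $(n^2/4)^b$ boxes, and each shares a transversal with at most $(2n)^b$ boxes. If we pick $m=\lfloor(n/8)^b/2\rfloor$ boxes greedily, at least half of all boxes are available in each step. For large $k$, the number of packings is thus at least
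\[
\frac1{m!}\Bigl(\tfrac12(n^2/4)^b\Bigr)^m\geq(2n)^{bm}=2^{\Omega(k^b\log k)}.
\]
Given a packing, let $F$ contain one copy of $H$ per box, with $y_i$ adjacent to the two vertices of the box in $B_i$. Then $f_F(Z)$ is the number of boxes of the packing that have a transversal inside $Z$.

We show that $\varphi_F$ determines the packing. A transversal $T$ lies in a box of the packing exactly if $\varphi_F(T)<b$. Let $Z$ be a box all of whose transversals have this property. If $Z$ is in the packing, then $f_F(Z)=1$ and $\varphi_F(Z)=2b-1$. Otherwise $f_F(Z)\geq2$, and every subset of size $2b-1$ contains a transversal. Hence $\varphi_F(Z)\leq2b-2$.

So some output has $\Omega(k^b\log k)$ bits. A graph with $s$ vertices and edges can be encoded in $\Oh(s\log s)$ bits, so some output also has $s=\Omega(k^b)$.
\end{proof}

\subsection{Blocking sets do not determine the exponent in general}
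The analogue of Theorems~\ref{thm:td} and~\ref{thm:bd} fails for classes that are only closed under induced subgraphs. Let the \emph{wheel} be a $5$-cycle together with a hub adjacent to all of it.

\begin{theorem}\label{thm:wheel}
Let $\cC$ consist of the disjoint unions of induced subgraphs of the wheel. Minimal blocking sets in $\cC$ have size at most $3$, but every boundaried kernelization for \VC$[\text{mod to }\cC]$ needs $\Omega(k^4)$ bits.
\end{theorem}
\begin{proof}
Minimal blocking sets of the $5$-cycle have size $3$, and its proper induced subgraphs are forests. An induced subgraph containing the hub is a clique on at most three vertices, or else the hub is in no mis. This proves the first claim.

Let $B$ consist of six copies of $\mathbb F_p$ for a prime $p\geq5$. Add a wheel for each of the $p^3$ polynomials $g$ of degree at most two. For $i=1,\dots,5$, join its $i$th cycle vertex to $g(i)$ in the $i$th copy. Join its hub to an arbitrary subset of the sixth copy. This gives $2^{p^4}$ graphs.

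Let $Z$ consist of the five vertices belonging to $g$ and a vertex $y$ of the sixth copy. Any other wheel has at most two cycle vertices in $N(Z)$, so it is not blocked. If $y$ is not adjacent to the hub of $g$, then $f_F(Z)=1$ and $\varphi_F(Z)=5$. Otherwise $f_F(Z)=2$, and all subsets of size five block $F$, so $\varphi_F(Z)\leq4$. Thus the graphs are pairwise inequivalent.
\end{proof}

\section{Optimal kernelization for VC[mod to constant td]}\label{sec:td}
For $d\geq2$, write $b=b_d$ and $b'=b_{d-1}$, so that $b=\max\{b'+1,2b'-1\}$. The exponent is now $2b'-1$ rather than $2b'$, and saving this further factor of $k$ requires a closer study of blocking sets.

\subsection{Small witnesses}
Let $\cT$ be a rooted forest of height at most $d$. Let $H$ be a graph on some of its nodes in which every edge joins an ancestor to a descendant. For a node $t$, let $H_t$ be the subgraph induced by $t$ and its descendants, and let $P_t$ be the set of its proper ancestors.

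Let $J$ be independent and $v\in J$. A set $W$ \emph{traces} $(J,v)$ in $H$ if $W\cup N_H(J\cap P_t)$ blocks $H_t$ for every $t\in P_v\cup\{v\}$. Taking the root for $t$ shows that $W$ then blocks $H$. If $W$ traces $(J,v)$ in $H-A$, then $W\cup A$ traces it in $H$.

\begin{lemma}\label{lem:witness}
Let $Y$ be a minimal blocking set of $H-S$, let $v\in Y$, and let $J$ be a mis of $H-S$ that is private to $v$. Then some set $W$ with $Y\subseteq W\subseteq Y\cup S$ and $|W|\leq b_d$ traces $(J,v)$ in $H$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=1$ take $W=Y=\{v\}$. For $d\geq2$, restrict to the tree containing $Y$, and let $r$ be its root. If $r\notin V(H)$, apply the induction hypothesis to $\cT-r$. Otherwise put $K=H-r$ and $U=N_H(r)$.

Suppose that $Y=\{r\}$. If $\alpha(K)<\alpha(H)$, take $W=\{r\}$. Otherwise $S$ blocks $K$, and we add to $r$ a minimal blocking set of $K$ inside $S$. In the other cases with $r\in S\cup Y$, the set $Y\setminus\{r\}$ is a minimal blocking set of $K-S$. Apply the induction hypothesis to it, using $(J,v)$ if $v\neq r$, and add $r$. In all these cases $|W|\leq b'+1$.

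Now let $r\notin S\cup Y$, and put $a=\alpha(H-S)$. If $Y$ blocks $K-S$, let $Y_1\subseteq Y$ be a minimal blocking set of $K-S$. Otherwise let $Y_1=\emptyset$. If some mis of $H-S$ contains $r$, let $Y_2\subseteq Y$ be a minimal blocking set of $K-U-S$. Otherwise let $Y_2=\emptyset$. Every mis of $H-S$ that avoids $r$ meets $Y_1$, and every one that contains $r$ meets $Y_2$. Hence $Y=Y_1\cup Y_2$. Also, $v\in Y_1$ if $r\notin J$, and $v\in Y_2$ if $r\in J$.

\emph{Case $Y_1\cap Y_2\neq\emptyset$.} Apply the induction hypothesis to $Y_1$ in $K$ and to $Y_2$ in $K-U$. Use $(J,v)$ in the first application if $r\notin J$, and $(J\setminus\{r\},v)$ in the second if $r\in J$. The union $W$ of the two sets has at most $2b'-1$ vertices. It blocks both $K$ and $K-U$, so it blocks $H$. It traces $(J,v)$, because $r\in J$ implies $U\subseteq N_H(J\cap P_t)$ for all $t\neq r$.

\emph{Case $Y_1\cap Y_2=\emptyset$.} We first find $W_1$ with $Y_1\subseteq W_1\subseteq Y_1\cup S$, $|W_1|\leq b'$, and $\alpha(K-W_1)<\alpha(H)$. If $Y_1\neq\emptyset$, apply the induction hypothesis to $Y_1$ in $K$, using $(J,v)$ if $r\notin J$. If $Y_1=\emptyset$, then $\alpha(K-S)=a-1<\alpha(H)$. In this case take $W_1=\emptyset$ or a minimal blocking set of $K$ inside $S$, as needed.

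Put $K'=K-W_1$. We claim that $\alpha(K'-S)=a-1$ and that $Y_2$ does not block $K'-S$. This is clear if $Y_1=\emptyset$. Otherwise take $y\in Y_1$ and a mis of $H-S$ private to $y$. It avoids $Y_2$, and hence avoids $r$. Removing $y$ from it proves the claim.

On the other hand, $Y_2\cup U$ blocks $K'-S$, since otherwise adding $r$ would give a mis of $H-S$ that avoids $Y$. For $y\in Y_2$, a mis of $H-S$ private to $y$ avoids $Y_1$, so it contains $r$. Removing $r$ gives a mis of $K'-S$ that meets $Y_2\cup U$ only in $y$. Thus $K'-S$ has a minimal blocking set $Y'$ with $Y_2\subsetneq Y'\subseteq Y_2\cup U$.

Apply the induction hypothesis to $Y'$ in $K'$, using $(J\setminus\{r\},v)$ if $r\in J$, and call the result $W'$. The set $W=W_1\cup(W'\setminus U)$ has at most $2b'-1$ vertices. It blocks $H$, since $\alpha(K-W)<\alpha(H)$ and $\alpha(K-U-W)<\alpha(K')<\alpha(H)$. It traces $(J,v)$ through $W_1$ if $r\notin J$, and through $W'$ if $r\in J$.
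\end{proof}

\begin{lemma}\label{lem:trigger}
Let $\td(H)\leq d$. If $U$ blocks $H-S$ but not $H$, then $S$ contains a blocking set of $H-U$ with fewer than $b_d$ vertices.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:witness} to a minimal blocking set $Y\subseteq U$ of $H-S$, and take $W\setminus U$.
\end{proof}

\subsection{Blocking sets of maximum size}
Let $H$ be connected with $\td(H)\leq d$, where $d\geq2$. Choose $r$ with $\td(H-r)\leq d-1$, and put $K=H-r$ and $U=N_H(r)$. The \emph{children} of $H$ are the components of $K$. We call $H$ \emph{balanced} if $\ell_K(U)=1$.

If $H$ is not balanced, then $r$ is in every mis or in none, so minimal blocking sets of $H$ have size at most $b'$. If $H$ is balanced, then $\alpha(H)=\alpha(K)$, and $U$ blocks exactly one child $D^*$. In that case a set $W$ blocks $H$ exactly if it blocks $K$ and, in addition, $r\in W$ or $\ell_K(W\cup U)\geq2$. In particular, a blocking set of any child other than $D^*$ blocks $H$.

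Call $S\subseteq V(H)$ \emph{$d$-extremal} if it blocks $H$ but contains no blocking set with fewer than $b_d$ vertices.

\begin{lemma}\label{lem:extremal}
Let $d\geq2$, let $H$ be connected with $\td(H)\leq d$, and let $S$ be $d$-extremal. Then:
\begin{enumerate}
\item[(a)] $\ell_H(S)=1$.
\item[(b)] If $A\subseteq S$ is a minimal blocking set, then $H-A$ has no minimal blocking set of size $b_d$.
\item[(c)] If $Y$ blocks $H$, is disjoint from $S$, and satisfies $\ell_H(S\cup Y)=1$, then $S\cup Y$ contains a blocking set of size at most $b_d-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=2$, the graph $H$ is a star with a minimal blocking set of size two. So it is a single edge, $S=V(H)$, and all claims hold. Let $d\geq3$, so that $b=2b'-1>b'\geq2$. Then $H$ is balanced, and $D^*$ is the only child blocked by $S$.

We claim that $S\cap V(D^*)$ is $(d-1)$-extremal in $D^*$. Suppose instead that it contains a minimal blocking set $A_1$ of $D^*$ with $|A_1|<b'$. As $A_1$ does not block $H$, the set $U$ does not block $K-A_1$, and $r$ is forced in $H-A_1$. Take a minimal blocking set $A_2\subseteq S$ of $H-A_1$. It has size at most $b'$, and $A=A_1\cup A_2$ blocks $H$. By extremality, $|A_2|=b'$ and $A$ is a minimal blocking set of $H$. In particular, $A_2$ is a minimal blocking set of $K-A_1-U$.

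Since $|A|>b'$, the set $A$ is not a minimal blocking set of $K-U$. So one of its private mis avoids $r$, and $\ell_K(A)=1$. Thus $A_2$ does not block $K-A_1$. Lemma~\ref{lem:ext} now gives a minimal blocking set of $K-A_1$ with more than $b'$ vertices, a contradiction. This proves the claim. By induction, $\ell_K(S)=1$, which gives (a).

Let $A\subseteq S$ be any minimal blocking set of $H$. Write $A=A_1\cup A_2$, where $A_1$ is a minimal blocking set of $D^*$, $|A_1|=b'$, and $|A_2|=b'-1$. As before, $U$ does not block $K-A_1$. Either $A_2=\{r\}$, or $A_2$ is a minimal blocking set of $K-A_1-U$ that does not block $K-A_1$. In the second case, Lemma~\ref{lem:ext} gives $u\in U$ such that $A_2\cup\{u\}$ is a minimal blocking set of $K-A_1$. It has size $b'$, so by (b) for $D^*$ it lies in a child $D\neq D^*$.

For (b), suppose that a component $H'$ of $H-A$ has a minimal blocking set of size $b$. Then $r\in V(H')$, as otherwise $\td(H')\leq d-1$. So $u$ exists, and it is forced in $K'=H'-r$. The previous paragraph, applied to $H'$, gives a minimal blocking set $Y_1$ of $K'$ of size $b'\geq2$ such that $U$ does not block $K'-Y_1$. Hence $u\notin Y_1$, and $u$ is not forced in $K'-Y_1$.

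Let $U'=N_{K'}(u)$. Neither $Y_1$ nor $U'$ blocks $K'-u$, while $Y_1$ is a minimal blocking set of $K'-u-U'$. Lemma~\ref{lem:ext} again gives a minimal blocking set with more than $b'$ vertices, a contradiction.

For (c), put $S^+=S\cup Y$. Suppose first that $\ell_K(S^+)=1$. Then $Y$ blocks $D^*$, and by induction $S^+$ contains a blocking set $A'$ of $D^*$ of size at most $b'-2$. The set $A'\cup A_2$ blocks $H$ and has size at most $b-2$.

Otherwise $\ell_H(S^+)=1$ implies that $\ell_K(S^+)=2$, that $r\notin S^+$, and that $U$ does not block $K-S^+$. So $D$ exists. Since $A_2\cup U$ blocks $D$, the set $S^+$ must block $D$. It thus contains a blocking set of $H$ of size at most $b'$, and $b'\leq b-2$ for $d\geq4$. For $d=3$, the children $D^*$ and $D$ are the single edges $A_1$ and $A_2\cup\{u\}$. Then $Y$ blocks neither of them, so it blocks a third child. This contradicts $\ell_K(S^+)=2$.
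\end{proof}

\subsection{Locating the relevant edges}
\begin{lemma}\label{lem:loss}
For $d\geq3$ there is a constant $\gamma$ with the following property. Let $C$ have an elimination tree of height at most $d$ with root $r$. If $S$ contains no blocking set of $C$ of size at most $b_{d-2}$, then $\ell_{C_t}(S)\leq\gamma$ for all $t\neq r$.
\end{lemma}
\begin{proof}
Fix $t\neq r$. For a mis $I$ of $C$, call a child $t'$ of $t$ \emph{deficient} if $|I\cap V(C_{t'})|<\alpha(C_{t'})$. There are at most $d$ such children, since we could drop $\sigma=I\cap(P_t\cup\{t\})$ and fill them all up. They are exactly the children whose subgraph is blocked by $N_C(\sigma)$. Hence at most $d2^d$ children of $t$ are deficient for some mis.

For any other child $t'$, a blocking set of $C_{t'}$ blocks $C$. Since $\td(C_{t'})\leq d-2$, the set $S$ does not block $C_{t'}$. The lemma follows by induction on the height of $t$ from $\ell_{C_t}(S)\leq1+\sum_{t'}\ell_{C_{t'}}(S)$.
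\end{proof}

\begin{lemma}\label{lem:mark}
Let $D$ have an elimination tree of height at most $d$, and let $W$ be a vertex set. In polynomial time one can compute a set $M(D,W)$ of constant size with the following property. If $J$ is independent in $D$, $|J|\geq\alpha(D)-\gamma$, $J\cap W=\{v\}$, and $W$ traces $(J,v)$, then $v\in M(D,W)$.
\end{lemma}
\begin{proof}
Start by selecting the root. For each selected node $t$ and each $\sigma\subseteq P_t\cup\{t\}$, consider the children $t'$ of $t$ for which $W\cup N_D(\sigma)$ blocks $D_{t'}$. Select them if there are at most $\gamma+d+1$. Only a constant number of nodes is selected in total.

Now let $t\in P_v$ and $\sigma=J\cap(P_t\cup\{t\})$. The child on the path to $v$ is among those considered. Every other considered child satisfies $|J\cap V(D_{t'})|<\alpha(D_{t'})$. As in the previous proof, there are at most $\gamma+d$ of these. So the whole path to $v$ is selected.
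\end{proof}

\begin{lemma}\label{lem:td}
Let $d\geq2$ and $\td(F)\leq d$. In polynomial time one can compute $\Oh(k^{b_d})$ edges that include all relevant edges.
\end{lemma}
\begin{proof}
For $d=2$, this is Lemma~\ref{lem:forest}. Let $d\geq3$, so that $b=2b'-1$ and $b_{d-2}<b'$. Fix an elimination forest of $F$ of height at most $d$ whose subtrees induce connected graphs. For a component $C$ of $F$, let $r$ be its root, and use $K$, $U$, and $D^*$ as above. We mark edges in five steps.

\medskip\noindent\emph{Step 1: Components that can be grouped.}
Apply Lemma~\ref{lem:units} with $T=\emptyset$. The units are the components that are not balanced, and their triggers are the sets of size at most $b'$ that block them. The gain condition holds because $Z'$ blocks none of the $m$ components. A component that contains an end of a relevant edge is blocked by a viable set, so only the $\Oh(k^{b'})$ surviving units matter. Add to them all components that are blocked by a light set of size less than $b'$. There are $\Oh(k^{b'})$ of these as well.

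Split this collection into $\Oh(k^{b'-1})$ groups of at most $k$ components. For each group, mark all edges from $X$ to its roots. Then add these roots to the modulator, apply the induction hypothesis to the rest $F'$ of the group, and mark the resulting edges at $X$. This marks $\Oh(k^{2b'-1})$ edges.

To verify this step, let $xv$ with $v\in V(F')$ be essential at a viable set $Z$. Let $J$ be a mis of $F-(N(Z)\setminus\{v\})$, and let $Z^+$ consist of $Z$ and the roots of the group that lie in $J$. An improvement of $Z^+\cup(J\cap V(F')\setminus\{v\})$ inside $Z^+\cup V(F')$ would improve $Z\cup J\setminus\{v\}$. So $Z^+$ is viable in the smaller instance, and $xv$ is essential at it.

\medskip
From now on we consider only balanced components that were not grouped. Let $xv$ be essential at a viable set $Z$, with $v$ in such a component $C$. Put $S=N(Z)\setminus\{v\}$, so that $v$ is forced in $C-S$. The set $N(Z)$ contains no blocking set of $C$ of size less than $b'$. By Lemma~\ref{lem:loss}, its loss in each child is at most $\gamma$. All independent sets $J$ used below are therefore large enough for Lemma~\ref{lem:mark}.

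\medskip\noindent\emph{Step 2: $v=r$.}
For each $x\in X$, apply Lemma~\ref{lem:units} with $T=\{x\}$. The units are the components whose root is adjacent to $x$, and the triggers are the sets of size at most $b'$ that block $K$. The gain condition holds because a set containing $x$ excludes $r$ anyway. Mark $xr$ for the surviving units. This marks $\Oh(k^{b'+1})$ edges.

If $r$ is forced in $C-S$, then $U$ does not block $K-S$. So $S$ blocks $D^*$, the set $Z$ contains a trigger, and $xr$ is marked.

\medskip\noindent\emph{Step 3: $v$ is forced in $K-S$.}
Fix a light set $T$ with $|T|\leq b'$. The units are the components $C$ for which $T$ blocks $K$ but not $C$. For a unit put $H=K-N(T)$. Then $r\notin N(T)$ and $\alpha(H)=\alpha(H-U)=\alpha(K-U)$. A trigger is a set $T'$ with $|T'|<b'$ such that $N(T')$ contains $r$ or a blocking set of $H-U$ with fewer than $b'$ vertices.

We check the gain condition for one unit, which suffices by additivity. Let $\hat Z\supseteq T$ contain a trigger, and let $Z'\subseteq\hat Z$ be disjoint from all triggers inside $\hat Z$. By Lemma~\ref{lem:trigger}, $U$ does not block $H-N(Z')$. Let
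\[
h=\alpha(H-N(Z'))=\alpha(H-U-N(Z')).
\]
As $r\notin N(Z')$, we get $\alpha(C-N(Z'))\geq h+1$. Independent sets of $C-N(\hat Z)$ that avoid $r$ have size at most $h$. So it remains to show $\alpha(H-U-N(\hat Z))<h$ when $r\notin N(\hat Z)$.

Let $Y\subseteq N(\hat Z)$ be a smallest blocking set of $H-U$, so $|Y|\leq b'-1$. If $|Y|\leq b'-2$, then every vertex of $\hat Z$ lies in a trigger inside $\hat Z$. Thus $Z'=\emptyset$, and we are done. Otherwise, every vertex of $\hat Z$ with a neighbor in $Y$ lies in such a trigger, so $Y\cap N(Z')=\emptyset$. In the component of $H-U$ that contains $Y$, the set $N(Z')$ either does not block or is $(d-1)$-extremal. In the first case, adding $Y$ clearly increases the loss. In the second case it does so by Lemma~\ref{lem:extremal}(a) and (c). This proves the gain condition.

Now take the $\Oh(k^{b'-1})$ surviving units and the at most $k$ components blocked by $T$. For each of their children $D$ that is blocked by $T$, mark all edges between $T$ and $M(D,N(T))$. A component $C$ has at most $f_C(T)+1$ such children, and $T$ is light. So we mark $\Oh(k^{b'-1})$ edges per set $T$, and $\Oh(k^{2b'-1})$ in total.

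We show that $xv$ is marked. Let $D$ be the child containing $v$, and let $J$ be a mis of $D-S$. Apply Lemma~\ref{lem:witness} in $D$ to $Y=\{v\}$, and cover the resulting set by some $T\subseteq Z$ with $x\in T$ and $|T|\leq b'$. Then $T$ blocks $D$, and $v\in M(D,N(T))$. If $T$ blocks $C$, we are done. Otherwise $C$ is a unit, and we need a trigger inside $Z$. One exists if $r\in N(Z)$, so assume $r\notin N(Z)$.
\begin{itemize}
\item Suppose $\alpha(K-S)=\alpha(C-S)$. Then $U$ blocks $K-N(Z)=H-N(Z)$, because otherwise adding $r$ would give a mis of $C-S$ without $v$. Lemma~\ref{lem:trigger} yields a trigger.
\item Otherwise every mis of $C-S$ contains $r$, so $v$ is forced in $K-U-S$. By Lemma~\ref{lem:witness}, $v$ and fewer than $b'$ vertices of $S$ block $K-U$. Since $v\in N(T)$ and $\alpha(H-U)=\alpha(K-U)$, these vertices of $S$ block $H-U$. Covering them yields a trigger.
\end{itemize}

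\medskip
In the remaining cases, $v\neq r$ and $v$ is not forced in $K-S$. Then no mis of $K-S$ without $v$ is a mis of $C-S$, so $\alpha(C-S)=\alpha(K-S)+1$. Hence $U$ does not block $K-S$, and in particular $S$ blocks $D^*$. In the child $D$ containing $v$, the set $U\cup\{v\}$ blocks $D-S$, although neither $U$ nor $\{v\}$ does. Choose a minimal blocking set $Y\subseteq U\cup\{v\}$ of $D-S$, and a mis $J$ of $D-S$ that avoids $U$. Then $|Y|\geq2$ and $J\cap Y=\{v\}$.

\medskip\noindent\emph{Step 4: $D\neq D^*$.}
Fix $T\subseteq X$ with $|T|<b'$. Call a child \emph{active} if $N(T)\cup U$ blocks it. The child $D^*$ is always active. In each component with at least two active children, partition them into units of two or three. The triggers of a unit are the sets of size at most $b'$ that block one of its members.

For the gain condition, let $\hat Z\supseteq T$ trigger $m\geq1$ units of $C$, and let $Z'$ be as in Lemma~\ref{lem:units}. Then $Z'$ blocks no member of these units. If $\alpha(C-N(\hat Z))=\alpha(K-N(\hat Z))$, we gain at least $m$. Otherwise $U$ does not block $K-N(\hat Z)$, so $\hat Z$ blocks every active child. We then gain at least $2m-1\geq m$.

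For each member $D'$ of a surviving unit, mark all edges between $T$ and $M(D',N(T)\cup U)$. This marks $\Oh(k^{b'-1}\cdot k^{b'})$ edges in total.

To see that $xv$ is marked, apply Lemma~\ref{lem:witness} in $D$ to $Y$, obtaining $W$ with $|W\setminus Y|\leq b'-2$. Cover $(W\setminus Y)\cup\{v\}$ by some $T\subseteq Z$ with $x\in T$ and $|T|<b'$. Then $D$ is active and $v\in M(D,N(T)\cup U)$. Since $D^*$ is active too, $D$ lies in a unit with another member $D'$. The set $S\cup U$ blocks $D'$, while $U$ does not block $D'-S$. So $S$ blocks $D'$, and the unit survives.

\medskip\noindent\emph{Step 5: $D=D^*$.}
For each light set $T$ with $|T|\leq b-1$, and each of the at most $k$ components that it blocks, mark all edges between $T$ and $M(D^*,N(T)\cup U)$. This marks $\Oh(k^b)$ edges.

Let $A\subseteq S$ be a smallest blocking set of $D^*$. We find a set $W$ with $Y\subseteq W\subseteq Y\cup S$ that traces $(J,v)$ in $D^*-A$ and satisfies
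\[
|A|+|W\setminus Y|\leq2b'-3.
\]
If $|A|<b'$, this is Lemma~\ref{lem:witness} applied in $D^*-A$, because $|Y|\geq2$.

Otherwise $S\cap V(D^*)$ is $(d-1)$-extremal. By Lemma~\ref{lem:extremal}(a), every mis of $D^*-S$ is a mis of $D^*-A$. So $D^*-A$ has a minimal blocking set $W$ with $Y\subseteq W\subseteq Y\cup S$, and $J$ is private to $v$. By Lemma~\ref{lem:extremal}(b), $|W|\leq b'-1$, which gives the size bound. Lemma~\ref{lem:witness}, with the empty set in place of $S$, shows that $W$ traces $(J,v)$.

Cover $A\cup(W\setminus Y)\cup\{v\}$ by some $T\subseteq Z$ with $x\in T$ and $|T|\leq2b'-2=b-1$. Then $T$ blocks $K$, and $\ell_K(N(T)\cup U)\geq\ell_{D^*}(A\cup W)\geq2$. So $T$ blocks $C$. Moreover, $N(T)\cup U$ traces $(J,v)$ in $D^*$, and thus $xv$ is marked.
\end{proof}

Lemmas~\ref{lem:kernel} and~\ref{lem:td} prove Theorem~\ref{thm:td}.

\section{Conclusion}\label{sec:concl}
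For modulators to bounded treedepth and to bounded bridge-depth, the optimal size of a boundaried kernelization for \VC{} is $\Theta((|B|+k)^b)$ vertices and edges, where $b$ is the largest size of a minimal blocking set. For regular kernelization the same exponent is optimal unless $\mathsf{NP\subseteq coNP/poly}$.

We have not settled whether the exponent equals $\max\{b,2\}$ for every minor-closed class that is closed under disjoint union. For example, pseudoforests have $b=3$, while our upper bound has exponent $4$. By Theorem~\ref{thm:wheel}, a general proof would have to use more than closure under induced subgraphs. It would also be interesting to know the optimal number of vertices when edges are not counted.

Finally, Lemma~\ref{lem:forest} leaves only $\Oh(k^2)$ edges between the modulator and any bipartite graph. Can the bipartite graph itself then be reduced to quadratic size?

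\end{document}
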